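\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Pp}{\mathbf P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\tW}{\widetilde W}
\newcommand{\tN}{\widetilde N}
\newcommand{\tA}{\widetilde A}
\newcommand{\Proof}{\noindent{\bf Proof: }}

\begin{document}

\title{Real Schubert Calculus for Isotropic Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Schubert problem on an orthogonal or symplectic
Grassmannian of isotropic lines has a real instance in which all
solutions are real. There is no restriction on the dimension, or on the
number or type of the conditions. We reduce each problem to one with
special Schubert conditions in a smaller space. A degeneration breaks
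that problem into triple intersections, and these are solved by
factoring a polynomial with positive roots.
\end{abstract}

\maketitle

\section{Introduction}

An enumerative problem is {\em fully real} if there are general real
conditions for which all its complex solutions are real.
Fulton~\cite{F} raised the question of how many solutions can be real,
and Ronga, Tognoli, and Vust~\cite{RTV} proved that the problem of the
3264 conics is fully real. Sottile~\cite{S1} proved the same for every
Schubert problem of lines in projective space, and asked which Schubert
problems on other flag manifolds are fully real~\cite{S3,S4}.

Vakil~\cite{V} showed that all Schubert problems on ordinary
Grassmannians are fully real. This also follows from the theorem of
Mukhin, Tarasov, and Varchenko~\cite{MTV} on osculating flags, which
Purbhoo~\cite{P} carried over to maximal orthogonal Grassmannians.
These spaces are minuscule. On other spaces osculating flags can fail
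badly: on Lagrangian Grassmannians they may give no real solution at
all~\cite{S3}. The recent counting rule and transversality theorem of
Hodges and Yin~\cite{HY} concern type $A$ and algebraically closed
fields. We settle the question for isotropic lines, in types $B$, $C$,
and $D$.
\medskip

Let $W$ be a real vector space with a nondegenerate alternating form or
a split symmetric form. Let $X(W)$ be the variety of two-dimensional
isotropic subspaces of $W_\C$. These are the adjoint varieties of the
orthogonal groups and the coadjoint varieties of the symplectic
groups~\cite{CP}. Except in low dimensions, they are neither minuscule
nor cominuscule.
\medskip

\noindent{\bf Theorem A.} {\em
Fix any Schubert classes on $X(W)$ whose codimensions add up to
$\dim X(W)$. There is a nonempty classically open set of tuples of real
isotropic flags for which the corresponding Schubert varieties meet
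transversally and only in real points.}
\medskip

A Schubert condition on a line requires it to lie in one subspace and to
meet another. It is {\em special} if only the second requirement is
present. In \S5 we replace an arbitrary problem by a problem in a smaller
space in which all conditions but one are special. Some conditions
acquire a factor of two in the process. As in~\cite{S1}, we represent
such a multiple by distinct Schubert varieties.

In \S3 a torus degeneration, of the kind used in~\cite{S3}, reduces
problems with special conditions to triple intersections. As in the
proofs of the isotropic Pieri rules~\cite{S2,BKT}, a triple intersection
is a system of quadrics on a linear space. The difficulty is to make all
these systems have real solutions at once. We do this in \S4, using a
residue pairing on polynomials. The quadrics become linear conditions on
a polynomial $H$, and their solutions become the factorizations
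$H(z^2)=h(z)h(-z)$.

The reduction uses the shape of Schubert conditions on lines. We do not
settle the question for non-maximal isotropic subspaces of higher
dimension, or for general flag manifolds.

\section{Preliminaries}

Call a nondegenerate real form {\em split} if it is alternating, or if it
is symmetric with signature $0$ or $\pm1$. Put $\epsilon=0$ in the
alternating case and $\epsilon=1$ in the symmetric case. Let $W$ be split
of dimension $N\geq4$, and set $n=\lfloor N/2\rfloor$ and
$\bar\imath=N+1-i$. The symbol $[\,\cdots]$ is 1 if the enclosed statement
holds and 0 if not.

The variety $X=X(W)$ is smooth of dimension $2N-5-2\epsilon$. Let
$Q\subset\Pp W_\C$ be the variety of isotropic points, and let $\Gamma$ be
$Sp(W)$ or $SO(W)$. Then $\Gamma(\C)$ is transitive on $Q$ and on $X$.
(If $\epsilon=1$ and $N=4$, it is transitive on each of the two components
of $X$, and we argue on each component.)

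\subsection{Flags and Cells}
A complete flag $E$ is {\em isotropic} if $E_i^\perp=E_{N-i}$, where
$\dim E_i=i$. Any chain of real isotropic subspaces extends to a real
isotropic flag. Fix a basis $e_1,\ldots,e_N$ with $\form{e_i}{e_j}\neq0$
exactly when $j=\bar\imath$, and let $E_i=\Span(e_1,\ldots,e_i)$. For a set
$S$ of subscripts, let $W_S$ be the corresponding coordinate subspace and
$x_S$ the projection of $x$ to it.

An {\em index} is a pair $(a,b)$ with $1\leq a<b\leq N$ such that none of
$a+b$, $2a$, $2b$ equals $N+1$. The cell $C_{a,b}$ consists of those
$V\in X$ whose nonzero vectors have their last nonzero coordinates in
positions $a$ and $b$. Define the opposite cell $C^{a,b}$ using first
nonzero coordinates. The dimension of $C_{a,b}$ is
$$
d(a,b)=a+b-3-[a+b>N+1]-\epsilon[2a>N+1]-\epsilon[2b>N+1].
$$
We use three standard facts about the Bruhat decomposition. The classes of
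the $\overline{C_p}$ and of the $\overline{C^p}$ are dual bases of
cohomology. If $C_q\cap C^p$ is nonempty, then $p_1\leq q_1$ and
$p_2\leq q_2$, and it is a transverse intersection of dimension
$d(q)-d(p)$. Finally, the open subset of $X$ where the Pl\"ucker
coordinate $p$ is nonzero is a product $C_p\times C^p$ of affine spaces,
over $\R$ and equivariantly for the diagonal torus.

When $\epsilon=1$ and $N$ is even, there are two families of isotropic
flags, and exchanging $e_n$ with $e_{n+1}$ passes from one to the other.
We allow flags from both families and regard the family as part of the
data of a Schubert condition. Call an index {\em normal} unless
$\epsilon=1$ and $n+1\in\{a,b\}$. Every Schubert variety is then the
closure of a cell with normal index, relative to some isotropic flag. If
$\beta=N-b$ and $c=b-a$, its codimension is
\begin{equation}\label{codim}
2\beta+c-1-[a+b\leq N]-\epsilon[a\leq n]-\epsilon[b\leq n].
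\end{equation}

\subsection{Conditions}\label{conditions}
A {\em condition of codimension} $\gamma$ is a closed subscheme of $X$ that
is smooth of dimension $\dim X-\gamma$ outside a closed subset of smaller
dimension. Kleiman's theorem~\cite{K} says that general translates of
smooth varieties mapping to a complex homogeneous space are transverse.
Hence general translates of conditions whose codimensions add up to
$\dim X$ meet transversally in a finite reduced scheme. A nonempty
classically open subset of $\Gamma(\R)$ is Zariski dense, so a small real
perturbation suffices to reach general position.

Call a scheme {\em totally real} if it is finite and reduced and all its
points are real. If real translates of real closed subschemes have a
totally real intersection, then so do all nearby real translates. Indeed,
by properness and semicontinuity of length, the new intersection lies near
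the old one and has length at most 1 near each old point. It is also
stable under conjugation.

For subspaces $A\subset M$, let $\Omega(A,M)$ be the scheme of those
$V\in X$ with $V\subset M$ for which $\bigwedge^2V\to\bigwedge^2(M/A)$
vanishes. The latter means that $V\cap A\neq0$. Write
$\Omega(A)=\Omega(A,W)$.

\subsection{Lemma}\label{reduced}
{\em
\begin{enumerate}
\item For a normal index $(a,b)$, the scheme $\Omega(E_a,E_b)$ is a
condition of codimension~\eqref{codim} containing $\overline{C_{a,b}}$.
\item If $\Pp A\cap Q$ is generically reduced of pure codimension
$\gamma+1\geq1$ in $Q$, then $\Omega(A)$ is a condition of codimension
$\gamma$.
\end{enumerate}}
\medskip

\Proof
(1) Where the Pl\"ucker coordinate $(a,b)$ is nonzero, a point of
$\Omega(E_a,E_b)$ has an echelon basis $v_1\in E_a$, $v_2\in E_b$. Those of
the equations $\form{v_1}{v_1}=\form{v_1}{v_2}=\form{v_2}{v_2}=0$ that are
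nontrivial solve, in turn, for coordinate $\bar a$ of $v_1$, coordinate
$\bar a$ of $v_2$, and coordinate $\bar b$ of $v_2$. So this open
subscheme is the affine space $C_{a,b}$.

The complement is a union of cells $C_{a',b'}$ with $a'\leq a$ and
$b'\leq b$. Put $\varphi(i)=i-\epsilon[2i>N+1]$. By normality,
$\varphi(a')+\varphi(b')<\varphi(a)+\varphi(b)$. So $d(a',b')\geq d(a,b)$
would require this sum to drop by exactly 1, while $a+b\geq N+2$ and
$a'+b'\leq N$. Then $\epsilon=1$, one entry drops from $n+2$ to $n$, and
the other entry is $N-n$. But such a pair $(a',b')$ is not an index.

(2) The variety of pairs $(x,V)$ with $x\in\Pp V$ is smooth over $Q$. The
preimage of $\Pp A\cap Q$ is thus generically reduced of dimension
$\dim X-\gamma$. It maps isomorphically to $\Omega(A)$ except over the
locus $V\subset A$, where its fibres are lines.
\qed
\medskip

Call an integer $a$ {\em admissible} if $1\leq a\leq N-1$ and
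$2a\neq N+1$. For such $a$ and an isotropic flag $G$, the {\em special
condition} $\Omega(G_a)$ has codimension
$$
\gamma(a)=N-a-1-\epsilon[a\leq n].
$$
When $\epsilon=1$, a {\em doubled subspace of type} $a$, where $2a<N$, is
a real subspace of dimension $a+1$ which is not isotropic but is the sum of
two real isotropic subspaces $A',A''$ of dimension $a$. It meets $Q$ in
the two hyperplanes $\Pp A'$ and $\Pp A''$. So it defines a condition of
codimension $\gamma(a)$ with support $\Omega(A')\cup\Omega(A'')$.

\section{Main Results}

The following theorem is proved in \S4.
\medskip

\noindent{\bf Theorem B.} {\em
Let $a$ be admissible. Each family of flags has a nonempty classically open
set of real flags $G$ with the following property. For all indices $p,q$
with $d(q)-d(p)=\gamma(a)$, the intersection
$C_q\cap C^p\cap\Omega(G_a)$ is transverse and totally real.}
\medskip

It has this consequence.
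\medskip

\noindent{\bf Theorem C.} {\em
Let $Y$ be a condition stable under the Borel subgroup fixing $E$. Let
$a_1,\ldots,a_m$ be admissible, with
$\operatorname{codim}Y+\sum\gamma(a_j)=\dim X$. Then
$$
Y\cap\Omega(G^1_{a_1})\cap\cdots\cap\Omega(G^m_{a_m})
$$
is totally real for a nonempty classically open set of real flags
$G^1,\ldots,G^m$ in any prescribed families.}
\medskip

In \S5 we reduce the general case to this one.
\medskip

\noindent{\bf Theorem D.} {\em
Consider a Schubert problem on $X(W)$ with normal indices $(a_j,b_j)$,
$1\leq j\leq m$, and a positive number of solutions. There exist a split
space $\tW$ of dimension at least $4$, a condition $Y$ on $X(\tW)$ stable
under the Borel subgroup of a real flag, a set $J\subset\{1,\ldots,m\}$,
and for each $j\in J$ a class of real subspaces of $\tW$, such that:
\begin{enumerate}
\item Each class consists either of the subspaces $G_a$, for one admissible
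$a$ and $G$ in one family, or of the doubled subspaces of one type.
\item The codimensions of the resulting conditions and that of $Y$ add up
to $\dim X(\tW)$.
\item For any subspaces $\tA_j$ in these classes, there are real isotropic
flags $E^j$ in $W$, in the prescribed families, and an isomorphism of real
schemes
$$
\bigcap_{j=1}^m\Omega(E^j_{a_j},E^j_{b_j})\ \simeq\
Y\cap\bigcap_{j\in J}\Omega(\tA_j).
$$
\end{enumerate}}

\subsection{Proof of Theorem C}
The support of $Y$ is a union of cells. By Kleiman's theorem, it suffices
to find an open set of real flags for which $\bigcap_j\Omega(G^j_{a_j})$
meets every cell $C_q$ of dimension $\sum\gamma(a_j)$ only in real points.
We use induction on $m$. The case $m=0$ holds because a cell of dimension
zero is a real point.

Choose general $G^1,\ldots,G^{m-1}$ from the open set given by induction,
and let $Z$ be the intersection of their special conditions. Each cell
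$C_p$ of complementary dimension meets $Z$ transversally in some number
$k_p$ of points, all real. By duality, $[Z]=\sum k_p[\overline{C^p}]$.
Choose $G^m$ general as in Theorem~B, and let $\Omega$ be its special
condition. If $l_p$ is the number of points of $C_q\cap C^p\cap\Omega$,
then the problem on $C_q$ has $\sum k_pl_p$ solutions.

Let $\lambda(t)e_i=t^{2i-N-1}e_i$. As $t\to+\infty$, this element of
$\Gamma(\R)$ contracts $C_p$ to its origin, and its inverse contracts
$C^p$. Work in the chart $C_p\times C^p$. Near each point of $Z\cap C_p$,
the variety $Z$ is the graph of a real analytic map $\phi$ from a
neighborhood of the origin of $C^p$ to $C_p$. Thus $\lambda(t)Z$ contains
the graphs of the maps $\lambda(t)\phi\lambda(t)^{-1}$. These are $k_p$
disjoint real graphs. They converge to $C^p$, with their derivatives, over
every compact subset of $C^p$.

By the implicit function theorem, for large $t$ each of the $l_p$ real
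transverse points of $C_q\cap C^p\cap\Omega$ has $k_p$ real transverse
points of $C_q\cap\lambda(t)Z\cap\Omega$ near it. The cells $C^p$ are
disjoint, so we obtain $\sum k_pl_p$ distinct points. They persist under
small real perturbations of the flags, and for general flags there are no
other points. One value of $t$ serves for the finitely many $q$.
\qed

\subsection{Proof of Theorem A}
If the problem has no solutions, any general real flags will do. Otherwise
apply Theorem~D. Apply Theorem~C in $\tW$, using a special condition
$\Omega(G_a)$ in place of each doubled subspace of type $a$. Shrink the
resulting open set of flags to a product $\prod_{j\in J}\mathcal U_j$.

If the $j$th class is not doubled, let $\tA_j=G_a$ for some
$G\in\mathcal U_j$. If it is doubled of type $a$, take $G\in\mathcal U_j$.
As $2a<\dim\tW$, the space $G_{a-1}^\perp/G_{a-1}$ has dimension at least 3.
So there are real isotropic points in it, arbitrarily close to
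$G_a/G_{a-1}$, which are not orthogonal to that point. Hence there is
$G'\in\mathcal U_j$ such that $\tA_j=G_a+G'_a$ is doubled.

The support of $Y\cap\bigcap\Omega(\tA_j)$ is now a finite union of
intersections covered by Theorem~C, so it consists of real points. This
remains true when each $\tA_j$ is moved by a general real element near the
identity. The intersection is then also reduced, by \S\ref{conditions}.

Theorem~D provides real flags in $W$ for which
$\bigcap\Omega(E^j_{a_j},E^j_{b_j})$ is totally real. The intersection of
the Schubert varieties is a closed subscheme of this one, so it is totally
real. It stays so for all nearby real flags, and it is transverse for
general ones among them.
\qed

\section{Triple Intersections}

We prove Theorem~B. If $\epsilon=1$, $N$ is even, and $a=n$, we may replace
$a$ by $n+1$, since $\gamma(n)=\gamma(n+1)$ and
$\Omega(G_n)\subset\Omega(G_{n+1})$. We assume this has been done.

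\subsection{The Equations}\label{equations}
Suppose $R=C_q\cap C^p$ is nonempty of dimension $\gamma(a)$. Consider the
intervals $I_1=[p_1,q_1]$ and $I_2=[p_2,q_2]$. Put $S=I_1\cup I_2$ and
$\omega=|I_1\cap I_2|$. Each $V\in R$ lies in $W_S$ and contains nonzero
vectors $v_1\in W_{I_1}$ and $v_2\in W_{I_2}$. If $\omega=0$ these span
$V$, and so every $x\in V$ satisfies $\form{x_{I_1}}{x_{I_2}}=0$.

Define
$$
\delta_0=[p_1+p_2<N+1<q_1+q_2],\qquad
\delta_i=\epsilon[2p_i<N+1<2q_i]\quad(i=1,2),
$$
and $\delta=\delta_0+\delta_1+\delta_2$. Then
$\gamma(a)=d(q)-d(p)=|S|+\omega-2-\delta$. So the expected dimension of
$\Pp(G_a\cap W_S)$ is
$$
r=a+|S|-N-1=\delta-\omega-\epsilon[a\leq n].
$$
If $\delta_1=\delta_2=1$, then $\omega\geq2$. This leaves four cases with
$r\geq1$. In each we list $r$ quadratic equations that hold on every
$V\in R$.
\begin{enumerate}
\item[(i)] $\epsilon=0$, $\delta=1$, $\omega=0$, $r=1$. Use
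$\form{x_{I_1}}{x_{I_2}}=0$.
\item[(ii)] $\epsilon=1$, $a\leq n$, $\delta=2$, $\omega=0$, $r=1$. Use
$\form{x_{I_1}}{x_{I_2}}=0$.
\item[(iii)] $\epsilon=1$, $a>n$, $r=1$. Use $\form xx=0$.
\item[(iv)] $\epsilon=1$, $a>n$, $\delta=2$, $\omega=0$, $r=2$. Use both
equations.
\end{enumerate}

Number the pairs $\{i,\bar\imath\}$ from the middle outward: for
$1\leq t\leq n$, pair $t$ has $i=n+1-t$. Let $\cP$ be the set of pairs
contained in $S$, and $\cZ$ the set of pairs disjoint from $S$. When
$\omega=0$, let $\cB\subset\cP$ be the set of pairs meeting both $I_1$ and
$I_2$. Call $S$ {\em central} if $N$ is odd and $n+1\in S$. Since $I_1$ and
$I_2$ are intervals:
\begin{enumerate}
\item[(a)] If $\delta_1+\delta_2>0$, then $1\in\cP$. For odd $N$, the set
$S$ is central if and only if $\delta_1+\delta_2>0$.
\item[(b)] If $\omega=0$ and $\delta_0=1$, then $\cB$ is a nonempty
interval. The smaller member of each of its pairs lies in $I_1$.
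\item[(c)] If $\omega=0$ and $\delta=2$, then $\cP\setminus\cB$ is a
nonempty initial interval, and every element of $\cZ$ exceeds every element
of $\cP$.
\end{enumerate}
In particular, $\cP\neq\emptyset$ in all four cases. Counting $S$ by pairs
gives
\begin{equation}\label{count}
|\cZ|-|\cP|=a-n-1-r-[\,N\mbox{ is odd and $S$ is not central}\,].
\end{equation}

\subsection{Lemma}\label{pointline}
{\em Let $G$ be general, $V\in R$, and $0\neq x\in V\cap G_a$. If $x$ is
real, then $V$ is real.}
\medskip

\Proof
The pairs $(x,V)$ with $V\in R$, $x\in\Pp V$, and $x_{p_1}x_{q_2}=0$ form a
family of dimension $\gamma(a)$. As $\Pp G_a\cap Q$ has codimension
$\gamma(a)+1$ in $Q$, Kleiman's theorem gives $x_{p_1}x_{q_2}\neq0$ for our
$x$. If $\omega=0$, it follows that $V=\Span(x_{I_1},x_{I_2})$, which is
real.

Suppose $\omega>0$. We have $V=\Span(x,v_1)$. The coordinates of $v_2$
before $p_2$ vanish, so $v_1$ lies in the real subspace
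$$
L=\C\,x_{[p_1,p_2-1]}\oplus W_{I_1\cap I_2}.
$$
Conversely, each isotropic point $v\in\Pp(L\cap x^\perp)$ near $v_1$ gives
a point $\Span(x,v)$ of $R\cap\Omega(G_a)$, and distinct $v$ give distinct
points. That intersection is finite. So $v_1$ is an isolated isotropic
point of the real projective space $\Pp(L\cap x^\perp)$.

If $\epsilon=0$, this space is therefore a point. If $\epsilon=1$, it has
dimension at most 1, so $\omega\leq2$. Then $W_{I_1\cap I_2}$ is an isotropic
hyperplane of $L$, unless $N$ is even and $I_1\cap I_2=\{n,n+1\}$, in which
case $L\subset E_{n+1}$. Either way, the quadratic form on $L$ is a product
of two real linear forms. In all cases $v_1$ is a real point.
\qed

\subsection{A Polynomial Model}\label{model}
Choose numbers $\zeta_1>\cdots>\zeta_n>0$ and $\kappa>0$, to be specified
below. Put
$$
w_t=\kappa+\zeta_t,\qquad z_{n+1-t}=(-1)^t\sqrt{w_t},\qquad
z_{\bar\imath}=-z_i,
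$$
so that $z_{n+1}=0$ if $N$ is odd. Let $P(z)=\prod_{i=1}^N(z-z_i)$. Define
$$
\rho(z)=\begin{cases}
z&\mbox{if $\epsilon=1$, $N$ is even, and $a>n$,}\\
1/z&\mbox{if $\epsilon=1$, $N$ is even, and $a<n$,}\\
2z^2/\kappa-1&\mbox{if $N$ is odd, $a>n$, and $a-n$ is odd,}\\
1&\mbox{otherwise.}
\end{cases}
$$
On $\R[z]/(P)$, with coordinates $f(z_1),\ldots,f(z_N)$, consider the form
$$
\form fg=\sum_{i=1}^N\frac{f(z_i)\,g(-z_i)}{\rho(z_i)P'(z_i)}.
$$
The function $\rho P'$ is odd when $\epsilon=0$ and even when $\epsilon=1$,
so this form is alternating or symmetric accordingly. It pairs coordinate
$i$ with coordinate $\bar\imath$. After rescaling the basis and the form, we
may identify this space with $W$.

Let $G_a$ be the space of polynomials of degree less than $a$. Recall that
$\sum F(z_i)/P'(z_i)=0$ for every polynomial $F$ of degree at most $N-2$. If
$a\leq n$, this shows that $G_a$ is isotropic. If $a>n$, it shows that
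$G_a^\perp$ consists of the products $\rho f$ with $\deg f<N-a$. These lie
in $G_a$, because $\deg\rho\leq2a-N$. So $G_a$ belongs to a real isotropic
flag, and this flag may be taken in either family.

If $r<0$, then $G_a\cap W_S=0$. Otherwise $G_a\cap W_S$ consists of the
polynomials
$$
x(z)=h(z)\prod_{i\notin S}(z-z_i),\qquad\deg h\leq r,
$$
so it has the expected dimension. Write $w=z^2$, and define $H$ and $\Phi$
by
$$
H(w)=h(z)h(-z),\qquad
\Phi(w)=\frac{\prod_{t\in\cZ}(w-w_t)}{\prod_{t\in\cP}(w-w_t)}.
$$
Then $x(z)x(-z)/P(z)=\pm z^eH(w)\Phi(w)$. Here $e=0$ if $N$ is even, $e=-1$
if $S$ is central, and $e=1$ otherwise. For $t\in\cP$, let $\phi_t$ be the
residue of $\Phi$ at $w_t$. It does not depend on $\kappa$.

Take residues at the $z_i$. In case (i) the equation becomes
\begin{equation}\label{alt}
\sum_{t\in\cB}\frac{\phi_t}{z_{n+1-t}}\,H(w_t)=0.
\end{equation}
In the symmetric cases, define $\psi$ by $z^e/\rho(z)=z/\psi(w)$. The
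equations $\form{x_{I_1}}{x_{I_2}}=0$ and $\form xx=0$ become, respectively,
\begin{align}
\Lambda_\cB(H)&:=\sum_{t\in\cB}\frac{\phi_t}{\psi(w_t)}H(w_t)=0,\label{LB}\\
\Lambda(H)&:=\sum_{t\in\cP}\frac{\phi_t}{\psi(w_t)}H(w_t)
+[\,S\mbox{ is central}\,]\,\frac{\Phi(0)}{\rho(0)}H(0)=0.\label{LP}
\end{align}
In every case $\psi(w_t)/\psi(\kappa)\to1$ as $\kappa\to\infty$. If $S$ is
central, then $\psi(w)=w\rho(z)$, so $\psi(\kappa)=\kappa$.

We will use the coordinate $\zeta=w-\kappa$. For $\cT\subset\cP$, put
$\mu_j(\cT)=\sum_{t\in\cT}\phi_t\zeta_t^j$. Write $A\sim B$ if $A/B\to1$
as all the ratios $\zeta_{t+1}/\zeta_t$ tend to 0.

\subsection{Lemma}\label{moments}
{\em
\begin{enumerate}
\item Let $t\in\cP$ be smaller than all elements of $\cZ$. Put
$\cT=\{u\in\cP\mid u\geq t\}$ and $g=|\cZ|-|\cT|+1$. If $j\geq0$ and
$g+j\geq0$, then
$$
\mu_j(\cT)\sim\zeta_t^{\,g+j}\prod_{u\in\cP\setminus\cT}(-\zeta_u)^{-1}.
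$$
\item If $|\cZ|-|\cP|\leq-2$, then $\mu_0(\cP)=0$. If $|\cZ|-|\cP|\geq-1$
and $\cP\neq\emptyset$, then $\mu_0(\cP)$ is a nonzero function of
$\zeta_1,\ldots,\zeta_n$.
\item If $\emptyset\neq\cT\subsetneq\cP$, then $\mu_0(\cT)$ is a nonzero
function of $\zeta_1,\ldots,\zeta_n$.
\end{enumerate}}
\medskip

\Proof
(1) The number $\mu_j(\cT)$ is $\frac1{2\pi i}\oint\zeta^j\Phi\,d\zeta$ over
the circle $|\zeta|=2\zeta_t$. Substitute $\zeta=\zeta_t\xi$ and divide by
the asserted value. The integrand converges uniformly to
$\xi^{g+j}/(\xi-1)$, which has a single pole, with residue 1.

(2) The first assertion is the residue theorem. For the second, renumber
the variables so that $1\in\cP$, and apply (1).

(3) This function has a pole along $\zeta_t=\zeta_u$, for $t\in\cT$ and
$u\in\cP\setminus\cT$.
\qed
\medskip

Fix general $\zeta_1,\ldots,\zeta_n$ with all ratios $\zeta_{t+1}/\zeta_t$
sufficiently small. Then take $\kappa$ sufficiently large. There are only
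finitely many pairs $(p,q)$, so one choice serves for all of them in the
next lemma.

\subsection{Lemma}\label{roots}
{\em In each of the cases (i)--(iv), the $r$ linear equations on
polynomials $H$ of degree at most $r$ determine $H$ up to a scalar. This
polynomial has $r$ distinct positive roots.}
\medskip

\Proof
In case (i), $\cB$ is an interval. So $\Phi$ has no zero or pole between
consecutive $w_t$ with $t\in\cB$, and the residues $\phi_t$ alternate in
sign along $\cB$. So do the $z_{n+1-t}$. All coefficients in~\eqref{alt}
thus have the same sign, and the root of $H$ is a weighted mean of the
positive numbers $w_t$.

In case (ii), $\mu_0(\cB)\neq0$ by (c) and Lemma~\ref{moments}(3). By
\eqref{LB}, the root of $H$ is $\kappa+\mu_1(\cB)/\mu_0(\cB)+o(1)$ as
$\kappa\to\infty$. This is positive.

In case (iii) with $S$ not central, \eqref{count} gives
$|\cZ|-|\cP|\geq-1$. So $\mu_0(\cP)\neq0$, and the same argument applies to
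\eqref{LP}.

Consider case (iii) with $S$ central. Put $s=a-n-2\geq0$. Then
$|\cZ|-|\cP|=s$ and $\rho(0)=(-1)^s$. As $\kappa\to\infty$,
$$
\Lambda(1)=\kappa^s(1+o(1)),\qquad \Lambda(w)\to\mu_0(\cP).
$$
Since $1\in\cP$, we have $\mu_0(\cP)\sim\zeta_1^{s+1}$. So the root
$\Lambda(w)/\Lambda(1)$ of $H$ is positive.

In case (iv), put $\tau=\zeta_{\min\cB}$. By (c), $\tau/\zeta_1$ is small.
By~\eqref{count}, $|\cZ|-|\cP|\geq-2$, and so $|\cZ|-|\cB|+1\geq0$.
Lemma~\ref{moments}(1) shows that $\mu_0(\cB)\neq0$ and
$\mu_j(\cB)/\mu_0(\cB)\sim\tau^j$.

Suppose first that $N$ is even. Write $H$ in the basis $1,\zeta,\zeta^2$.
After rescaling, the coefficient vectors of $\Lambda_\cB$ and $\Lambda$
converge to $(\mu_j(\cB))_j$ and $(\mu_j(\cP))_j$ as $\kappa\to\infty$. By
Lemma~\ref{moments}, these limits are proportional to vectors that are
entrywise asymptotic to
$$
(1,\ \tau,\ \tau^2)\qquad\mbox{and}\qquad(\theta,\ \zeta_1,\ \zeta_1^2).
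$$
Here $\theta=0$ if $|\cZ|-|\cP|=-2$, when the entry vanishes exactly, and
$\theta=1$ otherwise. The two vectors are independent. Their common kernel
is spanned by $\zeta^2-A\zeta+B$, with $A\sim\zeta_1$ and
$B\sim\tau\zeta_1$. Its discriminant is positive. So $H$ has two distinct
real roots $w=\kappa+O(1)$, and they are positive.

Finally, suppose that $N$ is odd in case (iv). Then $S$ is central. With
$s=a-n-2$, we have $|\cZ|-|\cP|=s-1$ and $\mu_j(\cP)\sim\zeta_1^{s+j}$. As
$\kappa\to\infty$, the two functionals take these values on the basis
$w\zeta,\,w,\,\zeta$:
$$
\begin{array}{c|ccc}
&w\zeta&w&\zeta\\ \hline
\Lambda_\cB&\mu_1(\cB)+o(1)&\mu_0(\cB)+o(1)&O(1/\kappa)\\
\Lambda&\mu_1(\cP)+o(1)&\mu_0(\cP)+o(1)&\kappa^s(1+o(1)).
\end{array}
$$
Their common kernel is therefore spanned by $H=w\zeta-Bw-C\zeta$, where
$$
B\to B_\infty:=\mu_1(\cB)/\mu_0(\cB)\sim\tau,\qquad
\kappa^sC\to\mu_1(\cP)-B_\infty\,\mu_0(\cP)\sim\zeta_1^{s+1}.
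$$
So $B$ and $C$ are bounded, and $C>0$. As a polynomial in $w$, $H$ is monic
with $H(0)=\kappa C>0$ and $H(\kappa/2)=-\kappa^2/4+O(\kappa)<0$. It has two
distinct positive roots.
\qed

\subsection{Proof of Theorem B}
Start with a flag containing the subspace $G_a$ of \S\ref{model}. If
$r\leq0$, then $\Pp(G_a\cap W_S)$ is empty or is one real point. If
$r\geq1$, let $y_1,\ldots,y_r$ be the roots in Lemma~\ref{roots}. The
equations of \S\ref{equations} hold exactly when $h(z)h(-z)$ is proportional
to $\prod(z^2-y_i)$. This means that $h$ is proportional to one of the
polynomials
$$
\prod_{i=1}^r\,(z\pm\sqrt{y_i}\,).
$$
So these $r$ quadrics in $\Pp^r$ meet in exactly $2^r$ points, all real.
By B\'ezout's theorem they meet transversally.

These conclusions therefore hold, for all $(p,q)$ at once, on a
neighborhood of our flag among real flags. Let $G$ be a general flag in
that neighborhood. Each $V\in R\cap\Omega(G_a)$ contains a point of
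$\Pp(G_a\cap W_S)$ satisfying the equations. That point is real, so $V$ is
real by Lemma~\ref{pointline}. Transversality follows from Kleiman's
theorem.
\qed

\section{Reduction to Special Conditions}

We need to know which subspaces of an orthogonal summand are cut out by
members of isotropic flags. A subspace is {\em coisotropic} if its
orthogonal complement is isotropic. We write $-U$ for $U$ with its form
negated. Note that a split symmetric space embeds isometrically in any
split symmetric space of larger dimension.

\subsection{Lemma}\label{extend}
{\em Let $\overline W=\tW\perp U$, where all three spaces are split, and put
$\tN=\dim\tW$. Let $1\leq\tilde a<\tN$, and set
$\Delta=2(\tilde a+\dim U)-\dim\overline W$. Let $\tA\subset\tW$ be a real
subspace of dimension $\tilde a$, and suppose that one of the following
holds.
\begin{enumerate}
\item $\epsilon=0$, and $\tA$ is isotropic or coisotropic.
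\item $\epsilon=1$, $\Delta\leq0$, and $\tA$ is isotropic.
\item $\epsilon=1$, $\Delta\geq3$, $2\tilde a\geq\tN+2$, and $\tA$ is
coisotropic.
\item $\epsilon=1$, $\Delta\geq3$, $2\tilde a\leq\tN+1$, and $\tA$ is
doubled of type $\tilde a-1$.
\end{enumerate}
Then there is a real isotropic or coisotropic subspace
$\overline A\subset\overline W$ of dimension $\tilde a+\dim U$ with
$\overline A\cap\tW=\tA$.}
\medskip

\Proof
Inside $\tW$, write $\tA^\perp=A_0\oplus T$, where $A_0=\tA\cap\tA^\perp$.
If $\tA$ is coisotropic, then $T=0$. Otherwise $\tA/A_0$ is zero or a
hyperbolic plane, and $T$ is split, with the signature of $\tW$ when
$\epsilon=1$. We take $\overline A$ to be the sum of $\tA$ and the graph of
a linear map $\varphi:U\to T$. It has the required dimension and the
required intersection with $\tW$.

Suppose $-T$ is isometric to a subspace $U_0$ of $U$. Let $\varphi$ be an
anti-isometry from $U_0$ to $T$, and let it vanish on the orthogonal
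complement of $U_0$ in $U$. Then $A_0$ and the graph of $\varphi|_{U_0}$ are
orthogonal to $\overline A$. Their dimensions add up to $\tN-\tilde a$, which
is the codimension of $\overline A$. So $\overline A$ is coisotropic.

Suppose instead that $\tA$ is isotropic and $-U$ embeds in $T$. If $\varphi$
is that embedding, then $\overline A$ is isotropic.

In case (1), one of these two constructions applies. In case (3), $T=0$. In
case (4), $\dim U-\dim T=\Delta-2>0$, so the first construction applies. In
case (2), $\dim T-\dim U=-\Delta\geq0$. If equality holds, then
$\overline W$ has even dimension, so $-U$ and $T$ have the same signature.
Thus the second construction applies.
\qed

\subsection{Numerical Restrictions}\label{numerical}
Consider the problem in Theorem~D. Put $\beta_j=N-b_j$, $c_j=b_j-a_j$, and
$\beta=\sum\beta_j$. Order the conditions so that $\beta_1$ is largest.

Call condition $j$ {\em deep} if $a_j+b_j\leq N$, that is, if
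$a_j\leq\beta_j$. A deep condition has dimension at most $N-3-\epsilon$,
which is less than $\frac12\dim X$. So at most one condition is deep. By
\eqref{codim}, its codimension is at least $2\beta_j-1-2\epsilon$. Any other
condition has $b_j>n$ and codimension
\begin{equation}\label{shallow}
2\beta_j+c_j-1-\epsilon[a_j\leq n]\ \geq\ 2\beta_j.
\end{equation}
Adding up the codimensions gives $\beta\leq N-2$.

For general flags, a solution yields a point of $Q$ lying in $E^j_{a_j}$ and
in $E^i_{b_i}$ for all $i\neq j$. Kleiman's theorem on $Q$ then gives
\begin{equation}\label{nonempty}
a_j-(\beta-\beta_j)\ =\ N-\beta-c_j\ \geq\
1+\epsilon[a_j>n]-\epsilon\sum_{i\neq j}[b_i\leq n].
\end{equation}
If condition $j$ is deep, the last sum vanishes, and so
$\beta_j>\beta-\beta_j$. Thus only condition 1 can be deep, and then
$2\beta_1>\beta$.

\subsection{Proof of Theorem D}
Put $h=\min(\beta-\beta_1,\lfloor\beta/2\rfloor)$. Choose $h$ mutually
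orthogonal real hyperbolic planes in $W$, with isotropic bases $u_i,u'_i$.
Let $W_0$ be the orthogonal complement of their sum. Any $h$ consecutive
vectors in the list
\begin{equation}\label{list}
u_1,\ldots,u_h,\ u'_1,\ldots,u'_h
\end{equation}
span an isotropic subspace. We will construct subspaces $A_j\subset M_j$ to
serve as $E^j_{a_j}\subset E^j_{b_j}$. We begin with $\tW$, $Y$, $J$, and the
$M_j$.
\smallskip

{\em Case 1: $2\beta_1\geq\beta$.} Here $h=\beta-\beta_1$. Let $\tW=W_0$ and
$J=\{2,\ldots,m\}$. Cut the list $u'_1,\ldots,u'_h$ into segments of lengths
$\beta_2,\ldots,\beta_m$. Let $K_2,\ldots,K_m$ be their spans, and put
$M_j=K_j^\perp$. By~\eqref{nonempty}, $a_1>h$, and so $(a_1-h,b_1-h)$ is a
normal index for $\tW$. Choose a real isotropic flag $\widetilde E$ in $\tW$
and put
$$
Y=\Omega(\widetilde E_{a_1-h},\widetilde E_{b_1-h}).
$$
The subspaces $E^1_{i+h}=\widetilde E_i\oplus\Span(u_1,\ldots,u_h)$ extend to
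a real isotropic flag $E^1$ in $W$. The choice of family for $\widetilde E$
lets us put $E^1$ in the prescribed family. This defines $A_1\subset M_1$.
The intersection $W'=\bigcap M_j$ is $\widetilde E_{b_1-h}$, and
$A_1\cap W'=\widetilde E_{a_1-h}$.
\smallskip

{\em Case 2: $2\beta_1<\beta$.} Here $h=\lfloor\beta/2\rfloor$, and
$\beta_j\leq h$ for all $j$. Let $J=\{1,\ldots,m\}$.

If $\beta$ is odd, choose a nonzero real $z\in W_0$. When $\epsilon=1$,
choose it non-isotropic and with $z^\perp\cap W_0$ split. Append
to~\eqref{list} an isotropic vector $z+u_1+\alpha u'_1$, with $\alpha\in\R$.

Now cut the list into segments of lengths $\beta_1,\ldots,\beta_m$. Their
spans $K_j$ are isotropic. Put $M_j=K_j^\perp$. Then $W'=\bigcap M_j$ is $W_0$
if $\beta$ is even, and is $z^\perp\cap W_0$ if $\beta$ is odd.

The space $W'$ is split unless $\epsilon=0$ and $\beta$ is odd. When it is
split, let $\tW=W'$ and $Y=X(\tW)$. In the exceptional case, let $\tW=W_0$,
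and let $Y$ be the scheme of isotropic lines in $W'$. This $Y$ is a
hyperplane section of the Grassmannian of lines in $W'$. So it is reduced, of
codimension 2 in $X(\tW)$, and stable under the stabilizer of $\R z$.
\smallskip

In both cases, for $j\in J$ consider the split space
$\overline W_j=M_j/K_j$. There is an isometric embedding
$\tW\to\overline W_j$ extending the natural map on $W'$. Apart from the
exceptional case, this is clear because $\tW\subset M_j$. In the exceptional
case, $z\notin K_j$, so $W'\to\overline W_j$ is injective. It extends to
$\tW$ by Witt's theorem, since $\dim\overline W_j\geq\dim\tW$.

Write $\overline W_j=\tW\perp U_j$. The space $U_j$ is split, because when
$\epsilon=1$ the signatures of $W$ and $\tW$ are equal or one of them is
zero.

Put $\tN=\dim\tW$ and $\tilde a_j=\tN-c_j$ for $j\in J$. We have
$\tN\geq N-\beta$. The inequality is strict if condition 1 is deep.
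So~\eqref{nonempty} gives
$$
\tilde a_j\geq1+\epsilon[a_j>n].
$$
For the decomposition of $\overline W_j$, the number $\Delta$ of
Lemma~\ref{extend} is $2a_j-N$. When $\epsilon=1$, normality shows that it is
at most 0 or at least 3. Hence the numerical hypotheses of exactly one case
of that lemma hold, and that case describes a nonempty class of subspaces of
dimension $\tilde a_j$. This is our $j$th class.

These subspaces define conditions of codimension
$c_j-1-\epsilon[a_j\leq n]$. By~\eqref{shallow}, the codimension of condition
$j$ has dropped by $2\beta_j$. In Case 1, the codimension of $Y$ is $2h$ less
than that of condition 1. In every case the total codimension has dropped by
$2(N-\tN)$, so it now equals $2\tN-5-2\epsilon$. In Case 2 this number is
nonnegative, which forces $\tN\geq4$. In Case 1 the existence of an index for
$\tW$ forces the same. This proves (2).

Given $\tA_j$ in the $j$th class, let $\overline A_j\subset\overline W_j$ be as
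in Lemma~\ref{extend}, and let $A_j\subset M_j$ be its preimage. Then $A_j$
has dimension $a_j$, contains $K_j$, and is isotropic or coisotropic. So
$A_j\subset M_j$ is part of a real isotropic flag $E^j$.

This flag may be chosen in either family, unless $\epsilon=1$, $N$ is even,
and $a_j=n$. In that situation, if $U_j\neq0$, a reflection in a
non-isotropic vector of $U_j$ changes the family of $\overline A_j$ without
changing $\overline A_j\cap\tW$. If $U_j=0$, then $\overline A_j=\tA_j$, and
we restrict the $j$th class to the appropriate family. The classes are now as
described in (1).

Finally, $W'\subset\tW$, and $A_j\cap W'=\tA_j\cap W'$ for $j\in J$. Both sides
of (3) are subschemes of the Grassmannian of lines in $W'$. Each is defined
there by the vanishing of the form and of the maps
$\bigwedge^2V\to\bigwedge^2\bigl(W'/(A_j\cap W')\bigr)$ for $1\leq j\leq m$.
So they coincide.
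\qed

\subsection{Example}
On the 27-dimensional variety of lines on a quadric in $\Pp^{16}$, impose
three conditions with index $(10,14)$. Here $\beta=9$, so $\tW$ is a split
space of dimension 8, and each condition becomes a doubled subspace of
type 3. Three general isotropic planes in $\Pp\tW$ have one common
transversal line. It meets the quadric in three points, so it lies on the
quadric. Choosing one of the two planes in each doubled subspace gives all 8
solutions, and they are real.

\end{document}
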